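\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\bmin}{b_{\min}}
\newcommand{\tbmin}{\tilde b_{\min}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Comparing coalition structures\\ in nonatomic network congestion games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which changes of coalition structure reduce congestion on parallel arcs with convex costs. One structure has an equilibrium social cost no higher than another in every such network if, and only if, it dominates the other in an explicit order, decided by finitely many inequalities between coalition sizes. For the cost to independent individuals, the corresponding order is majorization. Thus a merger never harms the individuals, and it never raises the social cost if the largest coalition takes part in it. It raises the social cost in some network whenever the merged coalition is no larger than the largest existing one. The damage can be severe. When the last individuals form a coalition beside a largest one of weight $\alpha$, the social cost can be multiplied by nearly $1/\alpha$, which is the exact bound, and the cost to an outside coalition can be multiplied by any factor.
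\end{abstract}

\section{Introduction}
This paper studies how the equilibrium of a routing game depends on the way its players are grouped into coalitions. A coalition takes account of the delay that its members cause to one another, so one may expect traffic to improve as coalitions grow and merge. The aim is to find exactly when this is true on parallel arcs.

We begin with the earlier work on this question.

Haurie and Marcotte \cite{HM} studied routing by finitely many players with splittable flow. Harker \cite{Harker} introduced the composite games in which such players, or coalitions, meet nonatomic individuals. On parallel arcs the equilibrium is unique, by the results of Orda, Rom and Shimkin \cite{ORS} and Richman and Shimkin \cite{RS}.

Hayrapetyan, Tardos and Wexler \cite{HTW} compared an arbitrary coalition structure with the structure that has no coalition. They showed that the former is never more costly on parallel arcs with convex costs. Bhaskar, Fleischer and Huang \cite{BFH} extended this to series-parallel networks.

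Wan \cite{Wan12}, whose model is used here, proved that every player shares in this gain on parallel arcs, and began the study of how the gain depends on the structure. She showed that the social cost is monotone in the size of a single coalition (see also Toso et al.\ \cite{Toso}), and that the individuals lose when members of a coalition become independent.

Only special cases of the comparison between two structures with several coalitions have been settled. Cominetti, Correa and Stier-Moses \cite{CCS} treated coalitions of equal size. Ayesta, Brun and Prabhu \cite{ABP} and Brun and Prabhu \cite{BP} showed, for certain families of costs, that equal sizes are the worst case for a given number of players. With two arcs, Wan \cite{Wan16} proved that splitting a coalition lowers neither the social cost nor the cost to any other player; she also reports a related two-arc result of Meunier and Pradeau. She left open whether the statement on the other players holds with more arcs.

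Huang \cite{Huang} found that a merger of coalitions can raise the social cost, even on three parallel arcs, and asked for conditions that exclude this. He gave a sufficient condition on the network: it should be ``well-designed'' and have affine costs. The conditions obtained below bear on the coalition structures instead. They are necessary and sufficient, and they cover all convex costs.

\subsection{Outline of the model}
One unit of traffic crosses a set of parallel arcs. A \emph{coalition structure} $T$ lists the weights $T^1\ge T^2\ge\cdots$ of the coalitions and the total weight $T^0$ of the independent individuals. At the \emph{composite equilibrium} (CE), each coalition minimizes its total cost and each individual takes a cheapest arc. The social cost at the CE is $Y(T)$, and the individuals' cost is $Y^0(T)$.

To \emph{truncate} a structure to a weight $q$, remove the individuals first, and then equal amounts from all surviving coalitions, until the weight $q$ remains. Roughly, $T$ \emph{dominates} $S$ if $T^0\le S^0$ and, after every common truncation and for every $k$, the $k$th coalition holds no greater a share of the $k$ largest ones under $T$ than under $S$.

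\subsection{Main results}
\begin{enumerate}
\item $Y(T)\le Y(S)$ in every network if, and only if, $T$ dominates $S$. Otherwise the inequality fails in a network with at most four arcs (Theorem~\ref{thm:social}).
\item $Y^0(T)\le Y^0(S)$ in every network if, and only if, $T$ majorizes $S$ (Theorem~\ref{thm:indiv}).
\item A merger that includes a largest coalition never raises the social cost. A merger whose result is no larger than the largest existing coalition raises it in some network (Theorem~\ref{thm:merger}).
\item If the last individuals form coalitions no larger than the largest existing one, the social cost can be multiplied by nearly $1/T^1$, and by no more. The cost to an outside coalition can be multiplied by any factor (Theorem~\ref{thm:damage}).
\end{enumerate}
The first result answers Huang's question for coalition structures on parallel arcs. The second and the fourth answer the question of \cite{Wan16}: yes for individuals, and no for coalitions.

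\subsection{Plan of the paper}
Section~\ref{s2} defines the model and the two orders. Section~\ref{s3} describes an equilibrium by a single curve and studies networks whose loads are held fixed. Section~\ref{s4} treats the individuals' cost, and Section~\ref{s5} the social cost. Section~\ref{s6} applies the results to mergers. Section~\ref{s7} lists open problems.

\section{The model and two orders on coalition structures}\label{s2}
\subsection{Model and notation}
\paragraph{Networks.} A \emph{network} is a finite set of parallel arcs. Arc $r$ has per-unit cost $c_r(x_r)$ when its load is $x_r$. The standing assumption is that of \cite{Wan12}.
\begin{assumption}\label{A}
Each $c_r$ is convex, strictly increasing and of class $C^1$ on a neighborhood of $[0,1]$, and $c_r(0)\ge0$.
\end{assumption}
In particular $c_r'>0$ on $[0,1]$.

\paragraph{Structures.} A \emph{structure} is a vector $T=(T^0;T^1,\dots,T^K)$ with $K\ge0$, $T^0\ge0$, $T^1\ge\dots\ge T^K>0$ and sum $1$. We set $T^k=0$ for $k>K$.

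\paragraph{Equilibrium.} A flow consists of numbers $x^k_r\ge0$ with $\sum_rx^k_r=T^k$ for $0\le k\le K$. Its loads are $x_r=\sum_kx^k_r$. It is a CE if the individuals use only arcs of least cost, and each coalition $k$ minimizes $\sum_rx^k_rc_r(x_r)$ given the other flows. Three known facts will be used.
\begin{itemize}
\item The CE exists and is unique (\cite{RS}, \cite[Theorem 2.2]{Wan12}).
\item The condition on coalition $k$ holds if, and only if, it uses only arcs of least marginal cost $c_r(x_r)+x^k_rc_r'(x_r)$ \cite[Proposition 2.1]{Wan12}.
\item At the CE, the average cost to coalition $1$ is at least that to any other coalition or individual \cite[Lemmas 3.2 and 3.3]{Wan12}.
\end{itemize}
At the CE, put $Y(T)=\sum_rx_rc_r(x_r)$ and $Y^0(T)=\min_rc_r(x_r)$. For a set $L$ of arcs, $x(L)$ stands for $\sum_{r\in L}x_r$, and similarly for other quantities.

\subsection{Majorization and dominance}
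For $\theta\ge0$, $q\in[0,1]$ and $k\ge1$, define
\begin{gather*}
E_T(\theta)=\sum_{k\ge1}(T^k-\theta)^+,\qquad \theta_T(q)=\min\{\theta\ge0: E_T(\theta)\le q\},\\
T^k_q=(T^k-\theta_T(q))^+,\qquad D_k(T)=E_T(T^k)=\sum_{1\le j<k}(T^j-T^k).
\end{gather*}
The numbers $T^k_q$ are the coalition weights after truncation to $q$. The function $E_T$ decreases strictly from $1-T^0$ to $0$ on $[0,T^1]$. The function $\theta_T$ is its inverse on $[0,1-T^0]$ and vanishes beyond. It is convex and piecewise affine, with right derivative $-1/n_T(q)$, where
\[
n_T(q)=\#\{k\ge1: D_k(T)\le q\}\in\{1,2,\dots,\infty\}.
\]
The function $n_T$ is nondecreasing, and it is infinite exactly when $q\ge1-T^0$. Also, $T^k_q>0$ if, and only if, $T^k>0$ and $q>D_k(T)$.

\begin{definition}[Majorization and dominance]
$T$ \emph{majorizes} $S$ if $T^1+\dots+T^k\ge S^1+\dots+S^k$ for all $k$. Equivalently $E_T\ge E_S$, or again $\theta_T\ge\theta_S$.

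$T$ \emph{dominates} $S$ if $T^0\le S^0$ and
\begin{equation}\label{dom}
D_k(S)\,T^k_q\le D_k(T)\,S^k_q\qquad\text{for all }k\ge2\text{ and }q\in[0,1].
\end{equation}
\end{definition}
When $T^k_q$ and $S^k_q$ are positive, \eqref{dom} is the comparison of shares
\[
\frac{T^k_q}{T^1_q+\dots+T^k_q}\le\frac{S^k_q}{S^1_q+\dots+S^k_q}.
\]

\begin{lemma}\label{lem:finite}
Let $T$ have $K$ coalitions. Then $T$ dominates $S$ if, and only if,
\begin{enumerate}
\item $T^0\le S^0$, and $D_k(T)\ge D_k(S)$ for all $k$;
\item \eqref{dom} holds for $2\le k\le K$ and $q\in\{D_{k+1}(T),\dots,D_{K+1}(T)\}$.
\end{enumerate}
In (i), the inequalities for $k>K$ follow from $T^0\le S^0$.
\end{lemma}
\begin{proof}
If $k>K$ and $T^0\le S^0$, then $D_k(T)=1-T^0\ge1-S^0\ge D_k(S)$. If $k\le K$ and $D_k(T)<D_k(S)$, then $q=D_k(S)$ gives $S^k_q=0<T^k_q$, and \eqref{dom} fails. Hence dominance implies (i) and (ii).

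Conversely, assume (i) and (ii). For $k>K$, \eqref{dom} is trivial. For $k\le K$, the function $q\mapsto T^k_q$ vanishes up to $D_k(T)$, is affine between consecutive points $D_l(T)$, and is constant after $D_{K+1}(T)$. On $[D_k(T),1]\subset[D_k(S),1]$, the function $S^k_q=S^k-\theta_S(q)$ is concave and nondecreasing. So \eqref{dom} extends to all $q$.
\end{proof}

\begin{remark}
The inequalities $D_k(T)\ge D_k(S)$ are a form of the excess wealth order \cite{SS}. They do not imply dominance, even together with \eqref{dom} at $q=1$. For $S=(0;0.37,0.33,0.30)$ and $T=(0;0.41,0.36,0.23)$ all these conditions hold, but \eqref{dom} fails for $k=2$ and $q=0.31$.
\end{remark}

\section{A study of equilibrium profiles}\label{s3}
The equilibrium conditions involve only the values and the slopes of the costs at the equilibrium loads. This section works with these data alone.

\begin{definition}[Profile]
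A \emph{profile} for $T$ is a finite set of arcs, each with a \emph{level} $b_r\in\mathbb R$, a \emph{conductance} $\nu_r>0$ and a weight $x^0_r\ge0$ of individuals. The $x^0_r$ sum to $T^0$, and they vanish except on arcs of the lowest level $\bmin$.
\end{definition}
Given a profile, let $t(\lambda)=\sum_r\nu_r(\lambda-b_r)^+$, and define $\lambda_k\ge\bmin$ by $t(\lambda_k)=T^k$ for each $k\ge1$. Put
\[
g(\lambda)=\sum_{k=1}^K(\lambda_k-\lambda)^+,\qquad x^k_r=\nu_r(\lambda_k-b_r)^+,\qquad x_r=x^0_r+\nu_rg(b_r),\qquad h_r=\frac{x_r}{\nu_r}.
\]
The $x^k_r$ form a flow with loads $x_r$. By the marginal cost conditions, a flow in a network is the CE if, and only if, it comes from a profile with
\[
b_r=c_r(x_r),\qquad 1/\nu_r=c_r'(x_r).
\]
Then $\lambda_k$ is the marginal cost of coalition $k$, and $b_r+h_r$ is the marginal social cost of arc $r$. This threshold form of the flows goes back to \cite{ORS}.

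\subsection{The curve of a profile}
For $\lambda\ge\bmin$, all the differences $(\lambda_k-b_r)^+-(\lambda-b_r)^+$ have the weak sign of $\lambda_k-\lambda$. Hence $(T^k-t(\lambda))^+=\sum_r\nu_r(\lambda_k-\max\{\lambda,b_r\})^+$. Summing over $k$ gives
\begin{equation}\label{id1}
E_T(t(\lambda))=\sum_r\nu_r\min\{g(\lambda),g(b_r)\}.
\end{equation}
For $\lambda>\bmin$ this reads
\begin{equation}\label{id2}
E_T(t(\lambda))=m(\lambda)+g(\lambda)A(\lambda),\qquad m(\lambda)=\sum_{b_r\ge\lambda}x_r,\quad A(\lambda)=\sum_{b_r<\lambda}\nu_r.
\end{equation}
For $\gamma\ge0$, define
\[
\Lambda(\gamma)=\min\{\lambda\ge\bmin: g(\lambda)\le\gamma\},\qquad M(\gamma)=\sum_r\min\{x_r,\gamma\nu_r\}.
\]
Both functions are continuous and piecewise affine, and $\Lambda$ is nonincreasing. For large $\gamma$, $\Lambda(\gamma)=\bmin$ and $M(\gamma)=1$. The right derivative of $M$ at $\gamma$ is $\sum_{h_r>\gamma}\nu_r$.

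\begin{lemma}\label{lem:curve}
For every profile for $T$, the following hold.
\begin{enumerate}
\item $b_r\ge\Lambda(h_r)$, with equality if $x_r>0$.
\item $t(\Lambda(\gamma))=\theta_T(M(\gamma))$.
\item The right derivative of $\Lambda$ at $\gamma$ is $-1/n_T(M(\gamma))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $x^0_r>0$, then $h_r>g(\bmin)$ and $b_r=\bmin=\Lambda(h_r)$. Otherwise $h_r=g(b_r)$, and the claim follows because $g$ is strictly decreasing where it is positive.

(ii) and (iii) Suppose that $\gamma<g(\bmin)$. Then $\lambda=\Lambda(\gamma)$ lies in $(\bmin,\lambda_1]$ and $g(\lambda)=\gamma$. The right side of \eqref{id1} equals $M(\gamma)$, since $h_r=g(b_r)$ on arcs without individuals, and both numbers exceed $\gamma$ on the other arcs. This gives (ii). The conditions $\lambda_k\ge\lambda$, $T^k\ge t(\lambda)$ and $D_k(T)\le M(\gamma)$ are equivalent. So the left derivative of $g$ at $\lambda$ is $-n_T(M(\gamma))$, which gives (iii).

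If $\gamma\ge g(\bmin)$, then $\Lambda(\gamma)=\bmin$ and $M(\gamma)\ge\sum_r\nu_rg(b_r)=1-T^0$. Both sides of (ii) vanish, and so do the two quantities in (iii).
\end{proof}

\subsection{Profiles with prescribed loads and levels}
The next lemma shows that any given loads and levels can be sustained by a suitable choice of conductances.

\begin{lemma}\label{lem:freeze}
Let $T$ have at least one coalition. Consider a nonempty set $L$ of arcs with levels $b_r<\beta$, and one more arc $*$ with level $\beta$. Prescribe loads $z_r$ of sum $1$, and weights $x^0_r<z_r$ of individuals as in the definition of a profile. For every $\gamma>0$, there is a profile for $T$ with these data and with $g(\beta)=\gamma$.
\end{lemma}
\begin{proof}
Set $\nu_*=z_*/\gamma$. Let $(\nu_r)_{r\in L}$ range over the box $\prod_{r\in L}[0,(z_r-x^0_r)/\gamma]$. Since $\nu_*>0$, the equations $t(\lambda_k)=T^k$ determine $\lambda_1,\dots,\lambda_K$ continuously on this box. By Brouwer's theorem, there is a point at which
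\[
\nu_r=\frac{z_r-x^0_r}{\max\{\gamma,g(b_r)\}}>0\qquad(r\in L).
\]
Summing the equations $t(\lambda_k)=T^k$ gives $\sum_r\nu_rg(b_r)=\sum_r(z_r-x^0_r)$, where $*$ is included. If $g(\beta)<\gamma$, each term on the left is at most the corresponding term on the right, and strictly so for $*$. This is impossible. Thus $g(b_r)\ge\gamma$ for all $r$. The terms with $r\in L$ then agree, so the terms for $*$ agree too. Hence the loads are $z_r$ and $g(\beta)=\gamma$.
\end{proof}

The following lemma is the place where \eqref{dom} is used.

\begin{lemma}\label{lem:frozen}
Let $T$ dominate $S$. Consider a profile for $T$, written with hats, and a profile for $S$, written with tildes. Let $\beta$ satisfy $\hat g(\beta)=\tilde g(\beta)>0$. Suppose that the two profiles have the same nonempty set of arcs of level below $\beta$, with the same levels and loads. Then $\hat g\le\tilde g$ on $[\bmin,\beta]$.
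\end{lemma}
\begin{proof}
The function $m$ in \eqref{id2} is common to both profiles on $(\bmin,\beta]$. Suppose that $\hat g>\tilde g$ at some point of $[\bmin,\beta)$. Let $\beta_1\le\beta$ be the next point at which they agree, and let $\gamma>0$ be their common value. Just to the left of $\beta_1$, $\hat g$ is steeper than $\tilde g$. So there is $k$ with $\hat\lambda_k\ge\beta_1>\tilde\lambda_k$, and $k\ge2$ because $\tilde g(\beta_1)>0$. Therefore
\begin{equation}\label{e1}
T^k\ge\hat t(\beta_1),\qquad S^k<\tilde t(\beta_1).
\end{equation}
By \eqref{id2},
\[
D_k(T)\le m(\beta_1)+\gamma\hat A(\beta_1),\qquad D_k(S)\ge m(\beta_1)+\gamma\tilde A(\beta_1)>0.
\]
Put $\rho=\hat A(\beta_1)/\tilde A(\beta_1)$. Lemma~\ref{lem:finite}(i) gives $\rho\ge1$, and hence
\begin{equation}\label{e2}
D_k(T)\le\rho D_k(S).
\end{equation}

Let $\ell$ be the smallest point of $[\bmin,\beta_1)$ such that $\hat A\ge\rho\tilde A$ on $(\ell,\beta_1]$. It exists and is the level of an arc, since $\hat A$ and $\tilde A$ are left-continuous step functions that jump only at levels. They are the left derivatives of $\hat t$ and $\tilde t$, so
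\begin{equation}\label{e3}
\hat t(\beta_1)-\hat t(\ell)\ge\rho\,\bigl(\tilde t(\beta_1)-\tilde t(\ell)\bigr)>0.
\end{equation}

We claim that some $q$ satisfies $\theta_T(q)\le\hat t(\ell)$ and $\theta_S(q)=\tilde t(\ell)$. If $\ell=\bmin$, take $q=1$. Otherwise $\hat A(\ell)<\rho\tilde A(\ell)$, so some arc $r$ of level $\ell$ has $\hat\nu_r>\rho\tilde\nu_r$. This arc carries no individuals, so its load is $\hat\nu_r\hat g(\ell)=\tilde\nu_r\tilde g(\ell)$. Thus $\rho\hat g(\ell)<\tilde g(\ell)$, and $\hat g(\ell)\hat A(\ell)<\tilde g(\ell)\tilde A(\ell)$. By \eqref{id2}, $E_T(\hat t(\ell))<E_S(\tilde t(\ell))$. The number $q=E_S(\tilde t(\ell))$ proves the claim.

For this $q$, \eqref{e1} and \eqref{e3} give
\[
T^k_q\ge\hat t(\beta_1)-\hat t(\ell)\ge\rho\,\bigl(\tilde t(\beta_1)-\tilde t(\ell)\bigr)>\rho S^k_q.
\]
With \eqref{e2}, this yields $D_k(S)T^k_q>D_k(T)S^k_q$, contrary to \eqref{dom}.
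\end{proof}

The last lemma of this section will turn pairs of profiles into networks.

\begin{lemma}\label{lem:interp}
Let $0\le z<z'\le1$, $v>0$ and $0<a<(v'-v)/(z'-z)<a'$. There is a cost function satisfying Assumption~\ref{A} with values $v,v'$ and slopes $a,a'$ at $z,z'$.
\end{lemma}
\begin{proof}
On $[z,z']$, take as derivative a continuous nondecreasing function that goes from $a$ to $a'$ and has mean $(v'-v)/(z'-z)$. Extend the cost affinely to the right, and by $\xi\mapsto v\exp(a(\xi-z)/v)$ to the left.
\end{proof}

\section{Comparison of the individuals' costs}\label{s4}
From now on, $x$ is the CE under $T$ and $y$ is the CE under $S$ in the same network. The quantities attached to $y$ carry a tilde, and $u=\Lambda-\tilde\Lambda$. As in \cite{HTW,Wan12}, the arcs are sorted according to whether their load rises or falls. The sign of $u$ does this sorting.

\begin{lemma}\label{lem:sign}
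If $x_r>y_r$, then $h_r>\tilde h_r$, $\nu_r\le\tilde\nu_r$, and $u>0$ on $[\tilde h_r,h_r]$. If $x_r<y_r$, then $h_r<\tilde h_r$, $\nu_r\ge\tilde\nu_r$, and $u<0$ on $[h_r,\tilde h_r]$. In particular, if $u(\gamma)=0$, then $h_r>\gamma$ if, and only if, $\tilde h_r>\gamma$.
\end{lemma}
\begin{proof}
Let $x_r>y_r$. The first two inequalities follow from convexity. For $\gamma\in[\tilde h_r,h_r]$, Lemma~\ref{lem:curve}(i) gives
\[
\Lambda(\gamma)\ge\Lambda(h_r)=b_r>\tilde b_r\ge\tilde\Lambda(\tilde h_r)\ge\tilde\Lambda(\gamma).
\]
The case $x_r<y_r$ is symmetric. If $x_r=y_r$, then $h_r=\tilde h_r$. The last assertion follows.
\end{proof}

\begin{theorem}\label{thm:indiv}
If $T$ majorizes $S$, then $Y^0(T)\le Y^0(S)$ in every network. Otherwise, there is a network with two affine arcs in which $Y^0(T)>Y^0(S)$ and $Y(T)>Y(S)$.
\end{theorem}
\begin{proof}
Let $T$ majorize $S$, and suppose that $\bmin>\tbmin$. Take an arc $p$ with $\tilde b_p=\tbmin$. Then $x_p>y_p$, so another arc has $x_r<y_r$, and $u$ takes a negative value. On the other hand, $u(\gamma)=\bmin-\tbmin>0$ for large $\gamma$. Let $\gamma_1$ be the largest zero of $u$, and put
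\[
\beta=\Lambda(\gamma_1)=\tilde\Lambda(\gamma_1),\qquad L=\{r:h_r>\gamma_1\}=\{r:\tilde h_r>\gamma_1\}.
\]
For $r\in L$, $u(h_r)>0$, so $x_r\ge y_r$, $\nu_r\le\tilde\nu_r$ and $\tilde b_r\le b_r\le\beta$. The arcs outside $L$ have level at least $\beta$ in both profiles. Since $\tilde b_p<\bmin\le\beta$, the arc $p$ is in $L$, and $\tilde b_p<b_p$. Hence
\begin{gather*}
t(\beta)=\sum_{r\in L}\nu_r(\beta-b_r)<\sum_{r\in L}\tilde\nu_r(\beta-\tilde b_r)=\tilde t(\beta),\\
M(\gamma_1)=1-x(L)+\gamma_1\nu(L)\le1-y(L)+\gamma_1\tilde\nu(L)=\tilde M(\gamma_1).
\end{gather*}
For $q=\tilde M(\gamma_1)$, Lemma~\ref{lem:curve}(ii) gives $\theta_T(q)\le t(\beta)<\tilde t(\beta)=\theta_S(q)$. This contradicts majorization.

Now suppose that $T$ does not majorize $S$. By continuity, $E_T(\theta)<E_S(\theta)$ for some $\theta>0$. Then $\theta<S^1$, so $E_S(\theta)\le1-\theta$. Take
\[
c_1(z)=z,\qquad c_2(z)=z+\delta,\qquad \delta=1+\theta-E_S(\theta)\ge2\theta.
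\]
If arc $2$ costs $d>0$ more than arc $1$, the equilibrium conditions say that the individuals take arc $1$, and that a coalition of weight $w$ sends $(w-d)^+/2$ by arc $2$. Hence the CE under $S$ has $y_2=E_S(\theta)/2$ and $d=\theta$.

If $x_2\ge y_2$, the cost gap $d$ at $x$ is at least $\theta$, and $x_2=E_T(d)/2<y_2$, which is absurd. So $x_1>y_1\ge1/2$. Arc $2$ is not strictly cheaper at $x$, for it would then carry at least half of the traffic. Thus $Y^0(T)=x_1>y_1=Y^0(S)$. Finally, the social cost is a strictly convex function of the load of arc $1$, with derivative $\delta-2\theta\ge0$ at $y_1$. Therefore $Y(T)>Y(S)$.
\end{proof}

\begin{remark}
Theorem 5.3 of \cite{Wan12} is the case where $S$ arises from $T$ by turning part of one coalition into individuals. Majorization also appears in Huang's study of the social cost in well-designed affine networks \cite{Huang}.
\end{remark}

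\section{Comparison of the social costs}\label{s5}
This section proves the main theorem.

\begin{theorem}\label{thm:social}
For any two structures $T$ and $S$, the following are equivalent.
\begin{enumerate}
\item $T$ dominates $S$.
\item $Y(T)\le Y(S)$ in every network.
\item $Y(T)\le Y(S)$ in every network with at most four arcs.
\end{enumerate}
When they hold, $Y(T)<Y(S)$ unless the two equilibria have the same loads.
\end{theorem}

It is clear that (ii) implies (iii). The two other implications are proved in turn.

\subsection{Dominance is sufficient}
The next proposition says that passing to a dominating structure moves traffic away from the arcs with the largest externalities $h_r$. Its proof compares $x$ with $y$ through a third profile, which has the loads and levels of $y$ but the structure $T$.

\begin{proposition}\label{prop:shift}
If $T$ dominates $S$, then $\sum_{h_r>\gamma}(x_r-y_r)\le0$ for every $\gamma\ge0$.
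\end{proposition}
\begin{proof}
Suppose that the sum is positive for some $\gamma$. A contradiction is reached in three steps.

(a) \emph{A crossing of the two curves.} Among the arcs with $h_r>\gamma$ and $x_r>y_r$, let $p$ have the smallest $h_p$. Then $\sum_{h_r\ge h_p}(x_r-y_r)>0$. So some arc $r$ with $h_r<h_p$ has $x_r<y_r$, and $u(h_r)<0<u(h_p)$ by Lemma~\ref{lem:sign}. Let $\gamma_1>0$ be the largest zero of $u$ below $h_p$. Put
\[
\beta=\Lambda(\gamma_1)=\tilde\Lambda(\gamma_1),\qquad L=\{r:h_r>\gamma_1\}=\{r:\tilde h_r>\gamma_1\}.
\]
Since $u>0$ on $(\gamma_1,h_p]$, no arc with $h_r$ in this interval has $x_r<y_r$. Therefore
\begin{equation}\label{e4}
x(L)>y(L).
\end{equation}
Just to the right of $\gamma_1$ we have $\tilde\Lambda<\Lambda\le\beta$. Hence $\tilde\Lambda<\beta$ on $(\gamma_1,\infty)$. It follows that $\beta>\tbmin$, that $\tilde g(\beta)=\gamma_1$, and that $L=\{r:\tilde b_r<\beta\}$. In particular $S$ has a coalition, and so does $T$, because $T^0\le S^0<1$.

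(b) \emph{The third profile.} Give each arc $r\in L$ the level $\tilde b_r$ and the load $y_r$. Add an arc $*$ with level $\beta$ and load $1-y(L)$, which is positive by \eqref{e4}. Put the weight $\hat x^0_r=(T^0/S^0)y^0_r$ of individuals on $r\in L$, with $\hat x^0_r=0$ if $S^0=0$. Then $\hat x^0_r\le y^0_r<y_r$, since $\tilde g(\tilde b_r)>0$.

Lemma~\ref{lem:freeze} gives a profile for $T$, written with hats, with these data and $\hat g(\beta)=\gamma_1$. By Lemma~\ref{lem:frozen}, $\hat g\le\tilde g$ on $[\tbmin,\beta]$. Hence $\hat\Lambda(\gamma_1)=\beta$, and $\hat\Lambda\le\tilde\Lambda$ on $[\gamma_1,\infty)$. Moreover $\hat h_*=\gamma_1$ and, for $r\in L$,
\begin{equation}\label{e5}
\hat\nu_r=\frac{y_r-\hat x^0_r}{\hat g(\tilde b_r)}\ge\frac{y_r-y^0_r}{\tilde g(\tilde b_r)}=\tilde\nu_r,\qquad \gamma_1<\hat h_r\le\tilde h_r.
\end{equation}

(c) \emph{Comparison of the two profiles for $T$.} The function $w=\Lambda-\hat\Lambda$ vanishes at $\gamma_1$. It is positive just to the right of $\gamma_1$, where $w\ge u$. Let $\gamma_2$ be its next zero, with $\gamma_2=\infty$ if there is none. By Lemma~\ref{lem:curve}(iii), its right derivative is
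\begin{equation}\label{e6}
w'(\gamma)=\frac1{n_T(\hat M(\gamma))}-\frac1{n_T(M(\gamma))}.
\end{equation}
As $w$ is piecewise affine, $w'(\gamma_1)>0$. Thus $M(\gamma_1)>\hat M(\gamma_1)$, that is,
\[
1-x(L)+\gamma_1\nu(L)>1-y(L)+\gamma_1\hat\nu(L).
\]
By \eqref{e4}, $\nu(L)>\hat\nu(L)$.

We claim that every $r\in L$ with $h_r<\gamma_2$ satisfies $\hat h_r\le h_r$ and $\hat\nu_r\ge\nu_r$. If $x_r\ge y_r$, this follows from Lemma~\ref{lem:sign} and \eqref{e5}. If $x_r<y_r$, then
\[
\hat\Lambda(\hat h_r)=\tilde b_r>b_r=\Lambda(h_r)>\hat\Lambda(h_r).
\]
So $\hat h_r<h_r$, and $\hat\nu_r=y_r/\hat h_r>x_r/h_r=\nu_r$. This proves the claim.

For $\gamma\in[\gamma_1,\gamma_2)$, the right derivatives of $M$ and $\hat M$ therefore satisfy
\[
M'(\gamma)=\nu(L)-\sum_{r\in L,\ h_r\le\gamma}\nu_r\ >\ \hat\nu(L)-\sum_{r\in L,\ \hat h_r\le\gamma}\hat\nu_r=\hat M'(\gamma).
\]
Hence $M>\hat M$ on $[\gamma_1,\gamma_2)$. By \eqref{e6}, $w$ is nondecreasing on this interval, so $\gamma_2=\infty$. But $M(\gamma)=\hat M(\gamma)=1$ for large $\gamma$, a contradiction.
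\end{proof}

\begin{proof}[Proof that (i) implies (ii)]
Put $f(\gamma)=\Lambda(\gamma)+\gamma$. By Lemma~\ref{lem:curve}(iii), $f$ is nondecreasing. By Lemma~\ref{lem:curve}(i), $b_r+h_r\ge f(h_r)$, with equality unless $x_r=0$, in which case $x_r-y_r\le0$. The function $z\mapsto zc_r(z)$ is strictly convex, with derivative $b_r+h_r$ at $x_r$. Since $\sum_r(x_r-y_r)=0$,
\begin{align*}
Y(T)-Y(S)&\le\sum_r(b_r+h_r)(x_r-y_r)\le\sum_rf(h_r)(x_r-y_r)\\
&=\int_0^\infty f'(\gamma)\sum_{h_r>\gamma}(x_r-y_r)\,d\gamma\le0,
\end{align*}
by Proposition~\ref{prop:shift}. The first inequality is strict if the loads differ.
\end{proof}

\subsection{Dominance is necessary}
In the networks built below, two arcs carry nearly all the traffic and have nearly the same loads under both structures. The cheaper one performs the truncation. Two small arcs then reveal the failure of \eqref{dom}.

\begin{proof}[Proof that (iii) implies (i)]
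Suppose that $T$ does not dominate $S$. If $T^0>S^0$, then $E_T(0)<E_S(0)$, and Theorem~\ref{thm:indiv} gives the required network. So assume $T^0\le S^0$. Then there is $k\ge2$ such that
\[
V(q)=\tilde D\,T^k_q-D\,S^k_q,\qquad\text{where }D=D_k(T),\ \tilde D=D_k(S),
\]
takes a positive value. In particular $T^k>0$ and $\tilde D>0$, so both structures have coalitions.

(a) \emph{Choice of the truncation.} We find $q$ with $V(q)>0$ such that either $q=1$, or $q<1-S^0$ and $\theta_T(q)\ne\theta_S(q)$. Suppose that $V(1)\le0$. Since $V$ is nondecreasing on $[1-S^0,1]$, it is positive only at points below $1-S^0$. It is enough to find an open interval on which $V>0$ and $n_T\ne n_S$, because $\theta_T-\theta_S$ is not constant there.

If $D<\tilde D$, take $(D,\tilde D)$, where $n_T\ge k>n_S$. If $D\ge\tilde D$, take an interval on which $V$ is affine, positive and increasing; one exists because $V(0)=0$. On it $q>D\ge\tilde D$, so $0<V'=\tilde D/n_T-D/n_S$, and $n_T<n_S$.

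Fix such a $q$, and write $\theta=\theta_T(q)$ and $\tilde\theta=\theta_S(q)$. If $q<1$, both are positive.

(b) \emph{Two curves that cross.} Since $V(q)>0$, there is $\kappa>0$ with $\kappa T^k_q>D$ and $\kappa S^k_q<\tilde D$. Define $s,\tilde s>0$ by $E_T(\theta+s)=\kappa s$ and $E_S(\tilde\theta+\tilde s)=\kappa\tilde s$. The choice of $\kappa$ gives $\theta+s<T^k$ and $\tilde\theta+\tilde s>S^k$. For $\lambda\ge0$, put
\[
G(\lambda)=E_T(\theta+s\lambda)/s,\qquad\tilde G(\lambda)=E_S(\tilde\theta+\tilde s\lambda)/\tilde s.
\]
Both functions equal $\kappa$ at $1$. Near $1$, the slopes of $G$ are at most $-k\le-2$, and those of $\tilde G$ are at least $-(k-1)$. Hence there are $0<\beta_3<1<\beta_4$ with
\[
G(\beta_3)>\tilde G(\beta_3)>0,\qquad 0<G(\beta_4)<\tilde G(\beta_4),\qquad\beta_3+G(\beta_3)>\beta_4+G(\beta_4).
\]
These inequalities survive a small change of $s$ in the definition of $G$, so we may assume $s\ne\tilde s$. Choose $e_3$ slightly below $G(\beta_3)$ and $e_4$ slightly above $G(\beta_4)$, and then $\eta>0$ small, so that
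\begin{gather}
\tilde G(\beta_3)<e_3<\frac{G(\beta_3+\eta e_3)}{1+\eta},\qquad 0<\frac{G(\beta_4-\eta e_4)}{1-\eta}<e_4<\tilde G(\beta_4),\label{e7}\\
\beta_3+e_3>\beta_4+e_4,\qquad\beta_3+\eta e_3<\beta_4-\eta e_4.\label{e8}
\end{gather}

(c) \emph{Two profiles.} For small $\eps>0$, consider the following data. If $q=1$, omit arc $1$ and read $\delta_1=0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
r&1&2&3&4\\\hline
y_r&1-q&q-2\eps&\eps&\eps\\
\tilde b_r&-1/\eps&0&\beta_3&\beta_4\\
\delta_r&\eps^3\sgn(\tilde\theta-\theta)&\eps^3\sgn(\tilde s-s)&\eta\eps&-\delta_1-\delta_2-\delta_3\\
a_r&(1/\theta+1/\tilde\theta)/(2\eps)&(1/s+1/\tilde s)/2&e_3/\eps&e_4/\eps
\end{array}
\]
Put $x_r=y_r+\delta_r$ and $b_r=\tilde b_r+a_r\delta_r$. Then $b_2\to0$, $b_3=\beta_3+\eta e_3$, and $b_4\to\beta'=\beta_4-\eta e_4$. For small $\eps$, both sequences of levels are increasing, and both loads of the lowest arc exceed $S^0\ge T^0$. Place all the individuals on that arc.

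Lemma~\ref{lem:freeze} gives a profile for $T$ with loads $x_r$, levels $b_r$ and $g(b_4)=G(b_4)$. It also gives a profile for $S$ with loads $y_r$, levels $\tilde b_r$ and $\tilde g(\beta_4)=\tilde G(\beta_4)$.

(d) \emph{The conductances as $\eps\to0$.} Consider the profile for $T$. On $[b_2,b_4]$, $g$ lies between $G(b_4)$ and $G(b_4)+K(b_4-b_2)$. Hence $\nu_2=O(1)$ and $\nu_3,\nu_4=O(\eps)$.

If arc $1$ is present, then $\nu_1(b_2-b_1)=t(b_2)<T^1$, so $\nu_1=O(\eps)$. By \eqref{id2}, $E_T(t(b_2))\to q$. Thus $t(b_2)\to\theta$ and $\nu_1/\eps\to\theta$. If arc $1$ is absent, then $t(b_2)=0=\theta$. In both cases, \eqref{id2} gives
\[
E_T(\theta+\nu_2b_r)=\nu_2\,g(b_r)+o(1)\qquad(r=3,4).
\]
With $r=4$, every limit point $\sigma$ of $\nu_2$ satisfies $E_T(\theta+\sigma\beta')=\sigma G(\beta')$. The left side is nonincreasing in $\sigma$ and the right side is strictly increasing, so $\sigma=s$. With $r=3$, we then get $g(b_3)\to G(b_3)$. The same argument applies to $S$. Therefore
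\begin{align*}
\Bigl(\frac\eps{\nu_1},\frac1{\nu_2},\frac\eps{\nu_3},\frac\eps{\nu_4}\Bigr)&\to\Bigl(\frac1\theta,\frac1s,\frac{G(\beta_3+\eta e_3)}{1+\eta},\frac{G(\beta_4-\eta e_4)}{1-\eta}\Bigr),\\
\Bigl(\frac\eps{\tilde\nu_1},\frac1{\tilde\nu_2},\frac\eps{\tilde\nu_3},\frac\eps{\tilde\nu_4}\Bigr)&\to\Bigl(\frac1{\tilde\theta},\frac1{\tilde s},\tilde G(\beta_3),\tilde G(\beta_4)\Bigr).
\end{align*}

(e) \emph{The network.} Let $\eps$ be small. By (d), \eqref{e7} and the choice of signs, the chord slope $a_r$ of each arc lies strictly between $1/\nu_r$ and $1/\tilde\nu_r$, and the larger of these two slopes goes with the larger load. Add one constant to all the levels to make them positive; this changes neither the flows nor the difference of the social costs. Lemma~\ref{lem:interp} now gives a network in which the two profiles are the CE under $T$ and under $S$. In this network,
\begin{align*}
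Y(T)-Y(S)&=\sum_r\delta_r(\tilde b_r+a_rx_r)\\
&=\eta\eps\bigl[\beta_3+(1+\eta)e_3-\beta_4-(1-\eta)e_4\bigr]+O(\eps^2),
\end{align*}
which is positive for small $\eps$, by \eqref{e8}.
\end{proof}

\section{Impact of a merger on the CE costs}\label{s6}
\subsection{Which mergers are harmless}
\begin{corollary}\label{cor:cases}
In each of the following cases, $Y(T)\le Y(S)$ in every network.
\begin{enumerate}
\item $S$ has no coalition.
\item $S$ consists of $K$ equal coalitions, $T$ has at most $K$ coalitions, and $T^0=S^0=0$.
\item $T^0\le S^0$, and $T^k\le S^k$ for all $k\ge2$.
\end{enumerate}
\end{corollary}
\begin{proof}
We check dominance. In case (i), $D_k(S)=0$ for all $k$. In case (ii), $D_k(S)=0$ for $k\le K$, and $T^k=0$ for $k>K$. In case (iii), $T$ majorizes $S$, because $T^1+\dots+T^k=1-T^0-\sum_{j>k}T^j$. Hence $\theta_T\ge\theta_S$, and $T^k_q\le S^k_q$ for $k\ge2$. Also $D_k(T)=T^1+\dots+T^{k-1}-(k-1)T^k\ge D_k(S)$. So \eqref{dom} holds.
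\end{proof}

\begin{remark}
Case (i) is the theorem of \cite{HTW}, under Assumption~\ref{A}. Case (ii) shows that the conclusion of \cite{ABP,BP} holds for all costs satisfying that assumption. Case (iii), for a single coalition, is the monotonicity of the social cost proved in \cite[Theorem 5.2]{Wan12}.
\end{remark}

In a \emph{merger}, some coalitions and some individuals of $S$ become one coalition. Either group may be empty.

\begin{theorem}\label{thm:merger}
Let $T\ne S$ result from $S$ by a merger, and let $v$ be the weight of the new coalition.
\begin{enumerate}
\item $Y^0(T)\le Y^0(S)$ in every network.
\item If a largest coalition of $S$ takes part, then $Y(T)\le Y(S)$ in every network.
\item If $v\le S^1$, then $Y(T)>Y(S)$ in some network with at most four arcs.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The function $z\mapsto(z-\theta)^+$ is nonnegative and superadditive on $[0,\infty)$. Thus $E_T\ge E_S$, and Theorem~\ref{thm:indiv} applies.

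(ii) This is a special case of Corollary~\ref{cor:cases}(iii).

(iii) Let $k-1\ge1$ be the number of coalitions of $S$ of weight at least $v$. None of them takes part, since $T\ne S$. So $T^j=S^j$ for $1\le j<k$, and $T^k=v>S^k$. Hence $D_k(T)<D_k(S)$. Lemma~\ref{lem:finite} and Theorem~\ref{thm:social} give the result.
\end{proof}

\begin{example}
In the remaining case, smaller players merge and overtake the largest coalition. Lemma~\ref{lem:finite} then decides, and both answers occur. The merger from $(0;0.4,0.3,0.3)$ to $(0;0.6,0.4)$ never raises the social cost. The merger from $(0;0.46,0.27,0.27)$ to $(0;0.54,0.46)$ raises it in some network.
\end{example}

\subsection{How harmful a merger can be}
\begin{theorem}\label{thm:damage}
Let $T^0=0$. Let $S$ be obtained from $T$ by dissolving into individuals one or more coalitions other than coalition $1$. Then
\[
\sup\frac{Y(T)}{Y(S)}=\frac1{T^1},
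\]
where the supremum is over all networks. If a coalition of weight less than $T^1$ belongs to both structures, the ratio of its cost under $T$ to its cost under $S$ is unbounded. Networks with three arcs suffice for both statements.
\end{theorem}
\begin{proof}
Write $\alpha=T^1$. We first prove the upper bound. Since $\sum_r\bigl(y_r-(x_r-x^1_r)\bigr)=\alpha$, coalition $1$ can deviate from $x$ so that each arc it uses has load at most $y_r$. This deviation costs it at most $Y(S)$. Its average cost at $x$ is thus at most $Y(S)/\alpha$. No other player has a higher average cost, so $Y(T)\le Y(S)/\alpha$.

For the lower bound, put $\mu=(1-S^0)/2<1/2$, and fix $\kappa$ and $\gamma$ with $2\mu/\alpha<\kappa<\gamma<1/\alpha$. For small $\eps>0$, consider the data
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
r&1&2&3\\\hline
y_r&1-\mu-\eps&\mu&\eps\\
\tilde b_r&\eps^2&2\eps^2&1\\
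x_r&1-\mu-\eps-\eps^3&\mu+\eps+\eps^3&0\\
b_r&\eps^2-2\gamma\eps^3&2\eps^2+\kappa(\eps+\eps^3)/\mu&1-\eps
\end{array}
\]
All limits below are taken as $\eps\to0$.

Lemma~\ref{lem:freeze} gives a profile for $S$ with loads $y_r$, levels $\tilde b_r$, the individuals on arc $1$, and $\tilde g(1)=\eps$. Then $\tilde\nu_3=1$ and $1<\tilde\lambda_1\le1+\eps$. The equations $\tilde t(\tilde\lambda_k)=S^k$ give first $\tilde\nu_1+\tilde\nu_2\to\alpha$, and then $\tilde\lambda_k\to S^k/\alpha$. Hence $\tilde g(\tilde b_r)\to2\mu/\alpha$ for $r=1,2$. The weight of the coalitions on each of these two arcs tends to $\mu$. So $1/\tilde\nu_1$ and $1/\tilde\nu_2$ both tend to $2/\alpha$.

The same lemma gives a profile for $T$ on arcs $1$ and $2$, with loads $x_r$, levels $b_r$ and $g(b_2)=\gamma$. Here $g(b_1)\to\gamma$, so
\[
1/\nu_1\to\gamma/(1-\mu),\qquad1/\nu_2\to\gamma/\mu,\qquad\lambda_k\to\gamma T^k.
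\]
Since $\gamma\alpha<1$, we have $\lambda_1<b_3$ for small $\eps$. Arc $3$ can then be added to this profile, with $\nu_3=1$ and load $0$.

The chord slopes of arcs $1$ and $2$ are $2\gamma$ and $\kappa/\mu$, and
\[
\frac\gamma{1-\mu}<2\gamma<\frac2\alpha,\qquad\frac2\alpha<\frac\kappa\mu<\frac\gamma\mu.
\]
So, for small $\eps$, Lemma~\ref{lem:interp} provides $c_1$ and $c_2$. Take $c_3(z)=1-\eps+z$. The two profiles are the CE of this network, with $Y(T)\ge x_2b_2\ge\kappa\eps$ and $Y(S)\le\eps+2\eps^2$. Letting $\eps\to0$ and then $\kappa\to1/\alpha$ gives the supremum.

Finally, let a coalition of weight $\tau<\alpha$ belong to both structures. Under $S$ its marginal cost tends to $\tau/\alpha<1$. It therefore avoids arc $3$, and its average cost is at most $2\eps^2$. Under $T$ its flow on arc $2$ tends to $\mu\tau$, so its average cost is at least $(\kappa+o(1))\eps$. The ratio tends to infinity.
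\end{proof}

\begin{remark}
Harks \cite{Harks} bounded the price of anarchy of $K$ coalitions on parallel arcs by $K$. The deviation used for the upper bound above is of a standard kind; compare \cite{HTW,Harks} and the Stackelberg strategies of Roughgarden \cite{Rough}. The new point is that the bound is approached against another equilibrium. If $K-1$ coalitions of weight $1/K$ exist and the remaining individuals form one more, the social cost can be multiplied by nearly $K$. In the absence of earlier coalitions, the same step could not raise it at all.
\end{remark}

\begin{remark}
In a fixed network, replacing the individuals of $S$ by sufficiently many small coalitions changes the equilibrium costs arbitrarily little \cite[Theorem 6.1]{Wan12}. Hence the price of collusion is unbounded on three parallel arcs even when all the players are atomic. For the question of \cite{Wan16}, Theorem~\ref{thm:indiv} shows that splitting a coalition never helps the individuals. Theorem~\ref{thm:damage} shows that it can help another coalition by an unbounded factor.
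\end{remark}

\section{Some open problems}\label{s7}
\subsection{Fewer arcs or fewer cost functions}
Every merger is harmless on two arcs \cite{Wan16}, and dominance is the exact criterion from four arcs on. The criterion for three arcs is not determined here. Neither is the criterion for a restricted class of costs, such as affine costs. Dominance is sufficient for any such class, but the networks of Section~\ref{s5} use costs whose slopes change sharply.

\subsection{The worst ratio for an arbitrary pair}
Theorem~\ref{thm:social} says when the supremum of $Y(T)/Y(S)$ is at most $1$, and Theorem~\ref{thm:damage} gives pairs for which it equals $1/T^1$. Its value for a general pair is open.

\subsection{Other networks}
All the proofs rely on the parallel arcs. In series-parallel networks the equilibrium need not be unique \cite{BFHH}, so a comparison of two structures must first specify which equilibria are compared.

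\end{document}
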